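\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Claim}{Claim}

\title{A Short Proof of Day's Theorem on Saturated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $K_p$-saturated if it is maximal, on its vertex set, subject to having no clique of order $p$. Day proved that such a graph with $n$ vertices and minimum degree at least $t$ has at least $tn-c(t)$ edges, settling a conjecture of Bollob\'as. We give a short, self-contained proof that uses one degree sum and one random subset. It yields $c(t)=t^2 16^t$. A small variation yields $c(t)=t^4 4^{t+1}$, which is optimal up to a factor polynomial in $t$.
\end{abstract}

\noindent\textit{2020} Mathematics subject classification: 05C35

\section{Introduction}

Let $p\geqslant 3$. A graph $G$ is called $K_p$-saturated if it has no clique of order $p$, but acquires one whenever two non-adjacent vertices are joined. Erd\H{o}s, Hajnal and Moon \cite{EHM} proved that the least number of edges in such a graph on $n\geqslant p$ vertices is $(p-2)n-\binom{p-1}{2}$. All but $p-2$ vertices of their extremal graph have degree $p-2$, which raises the question of what happens when small degrees are forbidden.

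Write $\mathrm{sat}_t(n,p)$ for the least number of edges in a $K_p$-saturated graph with $n$ vertices and minimum degree at least $t$. Duffus and Hanson \cite{DH} treated the case $p=3$ for minimum degrees $2$ and $3$, obtaining the bounds $2n-5$ and $3n-15$. Bollob\'as \cite{Boll} conjectured that $\mathrm{sat}_t(n,3)=tn-O(1)$ for every fixed $t$. For fixed $t$ and $p$, a result of Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK} gives the lower bound $tn-O(n/\log\log n)$, and Pikhurko \cite{Pik} reduced the error to $O(n\log\log n/\log n)$. Day \cite{Day} then proved the conjecture, with an error that depends on $t$ alone and is valid for all $p$. The purpose of this note is to give a simpler proof of his theorem.

\begin{Thm}[Day]\label{Thm1}
For every $t\in\mathbb N$ there is a constant $c(t)$ with the following property. Whenever $p\geqslant3$ and $G$ is a $K_p$-saturated graph with $n$ vertices and minimum degree at least $t$, we have $e(G)\geqslant tn-c(t)$.
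\end{Thm}

We prove this in Section 2 with $c(t)=t^2 16^t$. The coefficient of $n$ is sharp for $t\geqslant p-2$. Indeed, for $n\geqslant 2t$, a complete $(p-1)$-partite graph of order $n$ with one part of size $n-t$ satisfies the hypotheses and has fewer than $tn$ edges.

We know of two earlier proofs, and both construct a bounded set of vertices step by step. Day enlarges his set in up to $2t^2$ rounds. In each round he takes its closure under bootstrap percolation and shows, by a case analysis, that an auxiliary control function increases. The resulting constant is, after a refinement, doubly exponential. The closest work to ours is that of Calbet \cite[Lemma 4]{Cal}, whose argument is considerably shorter than Day's if one discards its quantitative part. He takes a maximal sequence of vertices, each subject to two conditions involving the neighbourhoods of its predecessors. He then bounds its length by Frankl's skew Two Families Theorem \cite{Fra}, and uses the union of the neighbourhoods as his set.

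Our proof shows that no such construction is needed. Let $X$ be the set of all neighbours of vertices of degree less than $2t$, however large this set may be. A degree sum reduces the theorem to showing that $G[X]$ has boundedly many vertices of degree less than $2t$, and this follows by looking at a random subset of $X$. There is no iteration, ordering or extremal choice, and no outside theorem is used.

Some of the ingredients are borrowed. The weight given to vertices outside $X$ in the degree sum, and the way in which saturation is applied, are those of Day \cite{Day} and Calbet \cite{Cal}. The random subset is the standard device for proving inequalities on pairs of sets such as that of Tuza \cite{Tuza}. Such inequalities were introduced into saturation problems by Bollob\'as \cite{Boll65}, and were applied to the present problem by Calbet. Our contribution is the choice of $X$, together with the observation that the degrees within $G[X]$ are all that one needs to control.

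Calbet \cite{Cal} also showed that, for fixed $p$ and large $t$, the eventual value of $tn-\mathrm{sat}_t(n,p)$ has order $4^t/\sqrt t$. In Section 3 we show that our argument comes within a polynomial factor of this if edges are shared unequally between their ends. That section is not needed for Theorem \ref{Thm1}.

\begin{Thm}\label{Thm2}
Theorem \ref{Thm1} holds with $c(t)=t^4 4^{t+1}$.
\end{Thm}

\section{Proof of Theorem \ref{Thm1}}

We write $N(v)$ for the neighbourhood of a vertex $v$ of $G$ and $d(v)$ for its degree. Given a set $A$ of vertices, we put $N_A(v)=N(v)\cap A$ and $d_A(v)=|N_A(v)|$.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Define
\[
L=\{v: d(v)<2t\},\qquad X=\bigcup_{y\in L}N(y),\qquad B=\{x\in X: d_X(x)<2t\}.
\]
(The sets $L$ and $X$ may overlap.) Counting every edge twice gives
\[
2e(G)=\sum_{v\in X}d_X(v)+\sum_{v\notin X}\bigl(d(v)+d_X(v)\bigr).
\]
Each term of the first sum is at least $2t$ unless $v\in B$. Each term of the second sum is at least $2t$, since either $d(v)\geqslant 2t$, or else $v\in L$ and $d_X(v)=d(v)\geqslant t$. Hence
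\begin{equation}\label{count}
e(G)\geqslant t(n-|B|),
\end{equation}
and it remains to prove the following.

\begin{Claim}\label{Claim1}
$|B|\leqslant t\,16^t$.
\end{Claim}

For each $x\in B$ fix a neighbour $y_x\in L$. Choose a subset $S\subseteq X$ uniformly at random, and call a vertex $x\in B$ \emph{selected} if
\[
N_S(x)\subseteq N(y_x)\subseteq S.
\]
This says that $S$ contains $N(y_x)$ and avoids $N_X(x)\setminus N(y_x)$. These are disjoint subsets of $X$ with at most $2t-1$ elements each, so $x$ is selected with probability at least $2^{2-4t}$.

On the other hand, no choice of $S$ selects more than $2t$ vertices. To see this, suppose that $w$ is selected and put $u=y_w$, so that $N(u)\subseteq S$. Every selected vertex $x$ then satisfies
\[
N(x)\cap N(u)\subseteq N_S(x)\subseteq N(y_x).
\]
If $x$ were neither equal nor adjacent to $u$, saturation would give a clique $Z$ of order $p-2$ in $N(x)\cap N(u)$, and $Z\cup\{x,y_x\}$ would be a clique of order $p$ in $G$. So all selected vertices lie in $\{u\}\cup N(u)$, which has at most $2t$ elements.

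Taking the expected number of selected vertices, we get $2^{2-4t}|B|\leqslant 2t$. This proves Claim \ref{Claim1}, and \eqref{count} gives $e(G)\geqslant tn-t^2 16^t$.
\end{proof}

Claim \ref{Claim1} is related to a result of Pikhurko \cite[Theorem 8]{Pik}, sharpened in \cite{Cal}, which bounds the number of vertices of small degree that have a neighbour of small degree. In our notation these form the subset $L\cap X$ of $B$. The other vertices of $B$ may have arbitrarily large degree in $G$, as happens in $K_{t,n-t}$. Bounding their number as well is what makes the error term constant.

\section{Improving the constant}

Inequality \eqref{count} comes from sharing each edge between its ends, and the threshold $2t$ comes from using equal shares. We now give smaller shares to vertices of very large degree, and let the random set consist of such vertices only.

\begin{proof}[Proof of Theorem \ref{Thm2}]
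Put $D=t(t+1)$. In any graph $F$, call a vertex \emph{big} if its degree is at least $D$, and share out the edges by the following rule. An edge with exactly one big end gives weight $1/(t+1)$ to that end and $t/(t+1)$ to the other. Every other edge gives $1/2$ to each end. Call a vertex \emph{light} in $F$ if it receives less than $t$ in total. A big vertex receives at least $D/(t+1)=t$, so a light vertex is not big. It follows that a light vertex has fewer than $2t$ neighbours, of which at most $t$ are big.

Now let $L$ be the set of light vertices of $G$, let $X=\bigcup_{y\in L}N(y)$, and let $B$ be the set of light vertices of $G[X]$. We check that \eqref{count} still holds. Share the edges inside $X$ by the rule for $G[X]$, and the edges disjoint from $X$ by the rule for $G$. Give each remaining edge wholly to its end outside $X$. Every vertex of $X\setminus B$ receives at least $t$. A vertex $v\in L\setminus X$ receives $d(v)\geqslant t$. A vertex outside $L\cup X$ receives no less than under the rule for $G$, and hence at least $t$. This proves \eqref{count}.

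Let $H$ be the set of big vertices of $G[X]$, all of which are also big in $G$. For each $x\in B$ fix a neighbour $y_x\in L$, and note that $d_H(x)\leqslant t$ and $d_H(y_x)\leqslant t$. Choose $S\subseteq H$ uniformly at random, and call $x\in B$ selected if
\[
N_S(x)\subseteq N_H(y_x)\subseteq S.
\]
This event has probability $2^{-|N_H(x)\cup N_H(y_x)|}\geqslant4^{-t}$.

Suppose that $w$ is selected and put $u=y_w$. If $x\notin\{u\}\cup N(u)$ is also selected, there is a clique $Z\subseteq N(x)\cap N(u)$ of order $p-2$. We cannot have $Z\subseteq H$, since then $Z\subseteq N_S(x)\subseteq N(y_x)$ and $Z\cup\{x,y_x\}$ is a clique of order $p$. Thus $x$ is adjacent to a vertex of $N(u)\setminus H$. Each such vertex lies in $X\setminus H$, and so has at most $D-1$ neighbours in $X$. The number of selected vertices is therefore at most
\[
1+d(u)+d(u)(D-1)\leqslant 2tD\leqslant 4t^3.
\]
Taking expectations gives $|B|\leqslant t^3 4^{t+1}$, and the theorem follows from \eqref{count}.
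\end{proof}

\end{document}
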